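# Optimal Experimental Design under Matroid Constraints: The Girth Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study optimal experimental design when the selected experiments must be independent in a matroid. In this setting, A- and E-optimal design were recently shown to admit no reasonable approximation. We prove that short circuits are the only obstruction. Suppose there are $m$ parameters and every circuit has at least $\gamma>m$ elements. Then an exchange algorithm rounds any fractional design to a base that retains a fraction $(1-\sqrt{m/\gamma})^2$ of its information matrix in the Löwner order. For an arbitrary matroid, a base together with $\lceil m/\varepsilon\rceil$ extra experiments retains a fraction $1-\varepsilon$. Both constants are asymptotically optimal. For the elementary symmetric polynomial criteria, which interpolate between A- and D-optimality, we obtain the stronger ratio $1+O(m/(\gamma-m))$. The threshold is exact: at $\gamma=m$, approximating A- or E-optimal design within exponential factors is NP-hard.

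## 1 Introduction

Optimal experimental design (OED) asks which measurements to take when one cannot afford all of them [19]. In the linear model, experiment $i\in[n]$ returns $x_i^\top\beta+\epsilon_i$, where $\beta\in\mathbb R^m$ is unknown and the $\epsilon_i$ are independent standard Gaussians. Least squares on a set $S$ of experiments has covariance $M_S^{-1}$, where $M_S=\sum_{i\in S}x_ix_i^\top$. One therefore seeks

$$S^*\in\operatorname*{argmin}_{S\in\mathcal I}\ \Phi(M_S^{-1}),\tag{1.1}$$

where $\mathcal I$ is the family of admissible sets. The trace, the determinant and the largest eigenvalue give A-, D- and E-optimal design.

Mariet and Sra [16] joined the first two criteria through the elementary symmetric polynomials (ESPs) of orders $\ell=1,\dots,m$. For a budget $|S|\le k$ and generic data, they obtained the ratio $(k+m(m-1)/2+\ell)/(k-m+1)$. Much more is now known about budgets:

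- Allen-Zhu et al. [1] obtain $1+\varepsilon$ for a broad class of criteria once $k=\Omega(m/\varepsilon^2)$.
- Proportional volume sampling [17] and local search [13, 15] need smaller budgets for A- and D-design.
- When experiments may be repeated, [14, 17] treat ESP-design and E-design for all $k\ge m$.

A single budget cannot express quotas per site, per instrument or per day. Matroids are the standard model for such constraints, and under them the criteria behave very differently. D-design remains approximable [6, 18, 20]. For A- and E-design, Brown, Laddha and Singh [7] handled constant dimension and small leverage scores, and asked what is possible in general. Bansal and Xu [3] then ruled out every ratio $2^{\mathrm{poly}(m)}$, already for partition matroids, unless P = NP.

We identify the parameter that separates the tractable constraints from the intractable ones. It is the *girth*, the size of the smallest forbidden set. A budget $k$ has girth $k+1$, whereas the instances of [3] have girth 2.

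**Contributions**

- We prove a rounding theorem in the Löwner order for all matroids (Theorem 4.1). It covers all monotone homogeneous criteria at once. It needs no repetitions and no assumption on the experiments, and its constants are asymptotically optimal (Theorem 5.1).
- We approximate ESP-design of every order within $1+(4m+1)/(\gamma-m)$ under every matroid of girth at least $\gamma>m$ (Theorem 4.4). For a budget, this replaces the $m^2/2$ term of [16] by a linear one.
- We show that approximability collapses at girth $m$, for E-design and for all orders $\ell\le m-m^{\varepsilon}$. When $m-\ell$ is bounded, a polynomial ratio survives under every matroid (Theorem 5.2).

## 2 Preliminaries

For $u\in\mathbb R^n$, write $u(S)=\sum_{i\in S}u_i$. Let $E_\ell(Y)$ be the $\ell$-th ESP of the eigenvalues of $Y$, which equals the sum of its principal minors of order $\ell$. We use the following known facts.

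**Proposition 2.1.** *Let $Y\succ0$, $A\succeq0$ and $h=\operatorname{tr}(Y^{-1}A)$.*

1. *$A\preceq hY$ and $\det(Y+A)\ge(1+h)\det Y$.*
2. *If $h<1$, then $Y-A\succ0$ and $\det(Y-A)\ge(1-h)\det Y$.*
3. *$E_\ell(Y^{-1})=E_{m-\ell}(Y)/\det Y$. This function of $Y$ is nonincreasing and convex [16, Cor. 3.4].*
4. *$E_j^{1/j}$ is concave on the positive semidefinite cone.*

Let $\mathcal M=([n],\mathcal I)$ be a matroid, given by an independence oracle. A *circuit* is a minimal dependent set. Throughout, $\gamma\ge1$ is a given integer such that every circuit has at least $\gamma$ elements.

A set is *spanning* if it contains a base. The *nullity* $\nu(S)=|S|-\operatorname{rk}(S)$ is the least number of deletions that make $S$ independent. We write $\operatorname{cyc}(S)$ for the union of the circuits in $S$. Its elements are exactly those whose deletion preserves the rank.

**Proposition 2.2.**

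1. *If $\nu(S)\ge1$, then $|\operatorname{cyc}(S)|\ge\gamma-1+\nu(S)$.*
2. *(Brualdi [8].) For a base $I$ and an independent set $J$, there is an injection $\pi:J\to I$ that fixes $J\cap I$ and makes every $I-\pi(j)+j$ a base.*

Part 1 holds because $\operatorname{cyc}(S)$ has nullity $\nu(S)$ and rank at least $\gamma-1$.

## 3 Constrained design

### 3.1 Problem formulation

Each experiment contributes a rational $m\times m$ matrix $A_i\succeq0$ and may be used once. We set $M_S=\sum_{i\in S}A_i$. For $A_i=x_ix_i^\top$, constrained ESP-design is

$$\min_{S\in\mathcal I}\ F_\ell(M_S),\qquad F_\ell(Y)\triangleq E_\ell(Y^{-1})^{1/\ell},\tag{3.1}$$

with $F_\ell=\infty$ on singular matrices. The objective of [16] is $\log F_\ell$. If the constraints are quotas on disjoint or nested groups, we may take $\gamma$ to be one more than the smallest quota.

### 3.2 Continuous relaxation

Let $\mathcal P$ be the convex hull of the indicator vectors of independent sets, and let $M_z=\sum_iz_iA_i$. Optimizing a convex criterion of $M_z$ over $\mathcal P$ is a convex problem. We round an arbitrary rational $z\in\mathcal P$ with $M\triangleq M_z\succ0$. Taking $z$ near-optimal turns our bounds into approximation ratios.

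Both of our analyses pass from single exchanges to $z$ through the next lemma.

**Lemma 3.1.** *Let $S$ be spanning, let $u,c,c'\in\mathbb R^n_{\ge0}$, and let $I$ maximize $u(I)$ among the bases contained in $S$. Suppose that $u_j\le u_i+c_i+c'_j$ whenever $j\notin S$ and $i\in S\cap\operatorname{cyc}(S+j)$. Then*

$$\langle z,u\rangle\le u(I)+c(I)+\langle z,c'\rangle .$$

*Proof.* By linearity, assume that $z$ is the indicator of an independent set $J$. Take $\pi$ from Proposition 2.2. If $j\in J\cap S$, then $u_j\le u_{\pi(j)}$ by the choice of $I$. If $j\in J\setminus S$, then $\pi(j)$ lies on the circuit in $I+j$, so the hypothesis applies. Now sum over $j\in J$. ∎

## 4 Algorithms and analysis

We give two algorithms. The first does not depend on the criterion (§4.1). The second exploits the structure of ESPs (§4.2).

### 4.1 Rounding in the Löwner order

We allow $r\ge0$ extra experiments, so that $r=0$ is the strictly feasible case. Assume that $N\triangleq\gamma+r>m$, and define

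$$\sigma=\max\{r,\sqrt{mN}\},\qquad a_*=\frac{\sigma\gamma}{N-\sigma},\qquad
\tau=\frac{\sigma-m}{a_*}=\begin{cases}(\sqrt{\gamma+r}-\sqrt m)^2/\gamma,& r^2\le mN,\\[2pt] 1-m/r,& r^2>mN.\end{cases}$$

Fix a rational $\bar a$ with $|\bar a-a_*|\le\frac18$, and put $\delta=1/(16n(\bar a+1)^2)$. We run a Fedorov-type exchange [10] on

$$\Psi(S,t)=\log\det(M_S-tM)+\bar a\,t,\tag{4.1}$$

where $\Psi=-\infty$ unless $M_S-tM\succ0$.

The moving shift $t$ comes from the barrier method of [4]. Local search on a smoothed minimum eigenvalue appears in [13], building on [1], and local optima of the unshifted determinant are analyzed in [15]. The advantage of (4.1) is that an exchange can be bounded by separate terms for the entering and the leaving element. The pairing imposed by the matroid then causes no loss.

> **Algorithm 1: Shifted exchange**
>
> **Data:** the $A_i$, $\mathcal M$, $M$, $\gamma$, $r$.
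>
> 1. If $\nu([n])\le r$, return $[n]$.
> 2. Take any spanning $S$ with $\nu(S)=r$, and set $t=-1$.
> 3. While $t<1$, apply any of the following moves that raises $\Psi$ by more than $\log(1+\delta^2)$, and stop if there is none:
>    - $t\leftarrow t\pm\delta$;
>    - $S\leftarrow S+j-i$, where $j\notin S$ and $i\in S\cap\operatorname{cyc}(S+j)$.
> 4. Return $S$.

**Theorem 4.1.** *Algorithm 1 returns, in deterministic polynomial time, a spanning set $S$ with $\nu(S)\le r$ and $M_S\succeq\tau M_z$. In particular:*

1. *If $\gamma>m$, then with $r=0$ it returns a base satisfying*
$$M_S\succeq\bigl(1-\sqrt{m/\gamma}\bigr)^2M_z .$$
2. *For every matroid and every $r>m$, it returns a base plus at most $r$ further experiments satisfying*
$$M_S\succeq(1-m/r)\,M_z .$$

The proof is in Appendix A. The guarantee involves neither $n$ nor the rank of the matroid.

**Corollary 4.2.** *Let $\psi$ be Löwner-monotone and positively homogeneous of degree one, and let $M_0\succeq0$ be any prior information. Then $\psi(M_0+M_S)\ge\tau\,\psi(M_0+M_z)$.*

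Thus E-design has an $O(m^2)$-approximation as soon as $\gamma>m$, and a $(1+\varepsilon)$-approximation once $\gamma=\Omega(m/\varepsilon^2)$. For a budget without repetitions, the efficiency is $(1-\sqrt{m/(k+1)})^2$ for every $k\ge m$.

### 4.2 Greedy approach for ESP-design

Now let $A_i=x_ix_i^\top$ and $d\triangleq\gamma-m\ge1$. We reduce the loss from order $\sqrt{m/\gamma}$ to order $m/\gamma$.

Mariet and Sra, following [2], greedily remove experiments from the support of $z$. That support may have nullity of order $m^2$. We instead start from a set found by a local search that charges a price for each unit of nullity. This search rests on an exchange inequality for sums of partial volumes.

**Lemma 4.3.** *Let $\Phi(Y)=\sum_Uc_U\det(U^\top Y^{-1}U)$ be a finite sum, where $c_U\ge0$ and each $U$ has full column rank. For $Y\succ0$, put $h_x=x^\top Y^{-1}x$ and $b_x=-x^\top\nabla\Phi(Y)x$. Then $b_x\ge0$. Moreover, if $h_y<1$,*

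$$\Phi(Y+xx^\top)=\Phi(Y)-\frac{b_x}{1+h_x},\qquad \Phi(Y-yy^\top)=\Phi(Y)+\frac{b_y}{1-h_y},\tag{4.2}$$

*and, for some $D\in(0,1+h_x]$,*

$$D\,\bigl[\Phi(Y+xx^\top-yy^\top)-\Phi(Y)\bigr]\le(1+2h_x)b_y-(1-2h_y)b_x.\tag{4.3}$$

Set $R=4m+1$ and

$$\theta=\sum_{j=0}^{\ell-1}\frac1{d+R+j},\qquad\eta=\frac\theta{4m+n},\qquad\theta_+=\theta+\eta .$$

We apply the lemma to

$$\varphi(Y)=\frac{E_\ell(Y^{-1})}{E_\ell(M^{-1})}\qquad\text{and}\qquad\Phi(Y)=\varphi(Y)+2\theta_+\operatorname{tr}(Y^{-1}M).$$

Both have the required form, since $\operatorname{tr}(Y^{-1}M)=\sum_iz_i\,x_i^\top Y^{-1}x_i$. The trace term is there because unmodified local search can fail badly for A-design [15].

> **Algorithm 2: Priced exchange and greedy removal**
>
> **Data:** the $x_i$, $\mathcal M$, $M$, $\gamma$, $\ell$.
>
> 1. Set $S=[n]$.
> 2. While some addition, deletion or single exchange keeps $S$ spanning, keeps $M_S\succ0$, and lowers $\Phi(M_S)+\theta\nu(S)$ by more than $\eta$, perform it.
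> 3. While $\nu(S)>0$, delete the $i\in\operatorname{cyc}(S)$ that minimizes $F_\ell(M_{S-i})$.
> 4. Return $S$.

**Theorem 4.4.** *Let $\gamma>m$ and $1\le\ell\le m$. Algorithm 2 returns, in deterministic polynomial time, a base $B$ with*

$$\frac{F_\ell(M_B)}{F_\ell(M_z)}\le\prod_{j=0}^{\ell-1}\Bigl(1+\frac{4m+1}{\gamma-m+j}\Bigr)^{1/\ell}\le1+\frac{4m+1}{\gamma-m}.$$

Since $\ell!\ge(\ell/e)^\ell$, the product is $O(m/\ell)$ even at $\gamma=m+1$. It thus interpolates between $O(m)$ for A-design and $O(1)$ for D-design. Lemma 4.3 and Theorem 4.4 are proved in Appendix B.

### 4.3 Computational considerations

If Algorithm 1 passes its first step, then $N\le n$ by Proposition 2.2. Also $N-\sigma\ge\frac12$ and $a_*\ge\sigma\ge\sqrt2$, so $1<\bar a=O(n^2)$.

Let $\lambda=\operatorname{tr}(M^{-1}M_{[n]})\ge m$. Its logarithm is polynomial in the input size. The quantity $\Psi-\log\det M$ starts at $-\bar a$ or above. Since $t\le2$ throughout, it is at most

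$$m\log(\lambda+|t|)+\bar at\le m\log(\lambda+2)+2\bar a .$$

The number of moves is therefore polynomial. Finite precision suffices: we need only accept no move that gains less than $\delta^2/4$, and stop only when no move gains more than $\log(1+\delta^2)$.

In Algorithm 2 we may assume $\gamma\le n$, since otherwise $[n]$ is the only base. Then $1/\theta=O(n)$. The objective is nonnegative and starts at or below $1+2\theta_+m+\theta n$, so there are $O(n^2)$ moves.

## 5 Further implications

We now show that neither the constant $\tau$ nor the hypothesis $\gamma>m$ can be improved. The need for $k=\Omega(m/\varepsilon^2)$ when rounding E-designs was shown in [17]. Gaussian experiments give the precise constant.

**Theorem 5.1.** *Fix $\varepsilon>0$, $\kappa>0$ and $\rho\ge0$ with $\kappa+\rho>1$. Let $k=\lceil\kappa m\rceil$ and $r=\lceil\rho m\rceil$. For all large $m$, there is a rank-one instance over the uniform matroid of rank $k$, and a point $z\in\mathcal P$, such that every $S$ with $\nu(S)\le r$ satisfies*

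$$\lambda_{\min}(M_S)\le(1+\varepsilon)\,\frac{(\sqrt{k+r}-\sqrt m)^2}{k}\,\lambda_{\min}(M_z).$$

*If $\rho=0$, then also $F_\ell(M_S)\ge(1-\varepsilon)e^{m/(2k)}F_\ell(M_z)$ for every $\ell$.*

Taking $k\sim\gamma$ matches the first case of $\tau$. In the second case, take $k\sim r^2/m-r>\gamma$, which gives $1-m/r$. Hence Theorem 4.1 is optimal as $m\to\infty$ with $\gamma/m$ and $r/m$ fixed. For fixed $\gamma/m\ge2$, the loss in Theorem 4.4 is optimal up to an absolute constant. These statements concern rounding the relaxation. The next one concerns all algorithms.

**Theorem 5.2.**

1. *Fix $\varepsilon,c>0$. It is NP-hard to approximate E-design, or ESP-design of any order $\ell\le m-m^\varepsilon$, within $2^{n^c}$. This holds for partition matroids of girth exactly $m$.*
2. *Let $j=m-\ell$. Under any matroid, ESP-design can be approximated within $(\alpha n^j)^{1/\ell}$ using at most $n^j$ calls to an $\alpha$-approximation for maximizing $\det M_S$ under a matroid constraint.*

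Part 1 carries the phenomenon found by Bansal and Xu from girth 2 to the largest girth at which it can occur. In part 2 one may take $\alpha=e^{2m+1}$, using the randomized polynomial-time algorithm of [20, Thm. 1.2]. The proofs are in Appendices C and D.

## 6 Conclusion and future work

In the worst case, rounding under a matroid of girth $\gamma$ costs asymptotically the same, in the Löwner order, as rounding under a budget $\gamma$. This restores approximation guarantees for A-, E- and ESP-design whenever the girth exceeds the number of parameters, and no smaller girth suffices.

We have not determined the best constant in Theorem 4.4. The integrality gap $k/(k-m+1)$ for A-design [17] shows that $4m+1$ cannot be replaced by anything below $m-1$. Whether $m-1$ suffices for all matroids remains open. So does the extension to intersections of two matroids, which would cover quotas on two crossed factors.

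## A Analysis of the shifted exchange

*Proof of Theorem 4.1.* We have $m<\sigma<N$ and

$$a_*=\sigma+\frac{\sigma(\sigma-r)}{N-\sigma}\ge\sigma,\tag{A.1}$$

so $0<\tau\le1$. If the algorithm returns in step 1, or reaches $t\ge1$, then $M_S\succeq M$ and we are done.

Otherwise $N\le n$, $\nu(S)=r$, and no move applies. Put

$$Y=M_S-tM,\qquad h_i=\operatorname{tr}(Y^{-1}A_i),\qquad a=\operatorname{tr}(Y^{-1}M)=\langle z,h\rangle,\qquad s=h(S)=m+ta .$$

**Step 1: the shift fixes $a$.** By Proposition 2.1, failure of the move $t-\delta$ gives $\log(1+\delta a)\le\delta\bar a+\delta^2$. Using $e^x\le1+x+x^2$ on $[0,1]$, we get

$$a\le\bar a+\delta+\delta(\bar a+\delta)^2\le\bar a+\tfrac18 .$$

In particular, $\delta a<1$. Failure of the move $t+\delta$ then gives $\log(1-\delta a)\le-(\delta\bar a-\delta^2)$. Using $1-e^{-x}\ge x-x^2$ for $x\ge0$, we get $a\ge\bar a-\delta-\delta\bar a^2\ge\bar a-\frac18$. Hence

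$$|a-a_*|\le\tfrac14.\tag{A.2}$$

**Step 2: exchanges compare leverages.** Fix $j\notin S$. Let $Y_+=Y+A_j$ and $h_i^+=\operatorname{tr}(Y_+^{-1}A_i)$. We claim that

$$h_i\ge h_i^+\ge\frac{h_j-\delta^2}{1+h_j}\qquad\text{for all }i\in\operatorname{cyc}(S+j).\tag{A.3}$$

The first inequality follows from $Y_+\succeq Y$. The second is clear if $h_i^+\ge1$. If $h_i^+<1$, then $Y_+-A_i\succ0$, and Proposition 2.1 gives

$$(1-h_i^+)(1+h_j)\le\frac{\det(Y_+-A_i)}{\det Y}\le1+\delta^2 .$$

The last bound is the stopping rule when $i\ne j$, and is trivial when $i=j$. Rearranging proves (A.3).

**Step 3: $s\ge\sigma-\frac12$.** We may assume $s\le\sigma$. Let $\omega=\max_{j\notin S}h_j$, attained at $j_0$, and form $Y_+$ with $j=j_0$. Considering separately $t\ge0$ and $t<0$, we find

$$h^+(S+j_0)=m+t\operatorname{tr}(Y_+^{-1}M)\le\max\{m,s\}\le\sigma .$$

Since $\nu(S+j_0)=r+1$, the set $\operatorname{cyc}(S+j_0)$ has at least $N$ elements. Summing (A.3) over $N$ of them gives $N(\omega-\delta^2)\le\sigma(1+\omega)$, that is,

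$$\omega\le\frac{\sigma+N\delta^2}{N-\sigma}.\tag{A.4}$$

By (A.3), every pair $(i,j)$ considered in Lemma 3.1 satisfies $h_j\le h_i+\omega h_i+\delta^2$. The lemma therefore provides a base $I\subseteq S$ with

$$a\le(1+\omega)h(I)+\delta^2|I| .$$

The $r$ elements of $S\setminus I$ lie in $\operatorname{cyc}(S)\subseteq\operatorname{cyc}(S+j_0)$. By (A.3), each of them satisfies $(1+\omega)h_i\ge\omega-\delta^2$. Consequently,

$$a\le(1+\omega)s-r\omega+n\delta^2\le s+\omega(\sigma-r)+n\delta^2 .$$

Now use $\sigma\ge r$, (A.4), (A.1) and $N-\sigma\ge\frac12$ to obtain

$$a\le s+(a_*-\sigma)+3n^2\delta^2\le s+a_*-\sigma+\tfrac14 .$$

Together with (A.2), this gives $s\ge\sigma-\frac12$.

**Step 4: conclusion.** Proposition 2.1 gives $Y\succeq M/a$, so $M_S\succeq(t+1/a)M$. Since $\tau\le1$,

$$t+\frac1a=\frac{s-m+1}{a}\ge\frac{\sigma-m+\frac12}{a_*+\frac14}\ge\frac{\sigma-m}{a_*}=\tau .$$

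Part 1 is the case $r=0$. For part 2, the function $x\mapsto(x-m)(N-x)/(x\gamma)$ on $x>0$ is maximal at $\sqrt{mN}$ and equals $1-m/r$ at $x=r$. Hence $\tau\ge1-m/r$ in both cases. The running time was bounded in §4.3. ∎

## B Greedy algorithm details

### B.1 Proof of Lemma 4.3

Put $G=Y^{-1}$, $Z=[\,x\ \ y\,]$, $J=\operatorname{Diag}(1,-1)$ and $K=Z^\top GZ$. Let

$$D=-\det(J+K)=(1+h_x)(1-h_y)+K_{12}^2 .$$

Since $h_y<1$ and $K_{12}^2\le h_xh_y$, we have $0<D\le1+h_x$.

The number $D$ does not depend on $U$, so it suffices to treat $\Phi(Y)=\det(U^\top GU)$. In that case

$$-\nabla\Phi(Y)=\Phi(Y)\,W,\qquad W=GU(U^\top GU)^{-1}U^\top G\succeq0 .$$

With $Q=Z^\top WZ\succeq0$, we get $b_x=\Phi(Y)Q_{11}$ and $b_y=\Phi(Y)Q_{22}$.

Let $Y'=Y+ZJZ^\top$. Woodbury's formula gives $Y'^{-1}=G-GZ(J+K)^{-1}Z^\top G$. By Sylvester's determinant identity,

$$\frac{\Phi(Y')}{\Phi(Y)}=\frac{\det(J+K-Q)}{\det(J+K)}
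=1+\frac{(1+h_x)Q_{22}-(1-h_y)Q_{11}-2K_{12}Q_{12}-\det Q}{D}.$$

Setting $y=0$ or $x=0$ gives (4.2). For (4.3), use $\det Q\ge0$ and

$$2|K_{12}Q_{12}|\le2\sqrt{h_xh_yQ_{11}Q_{22}}\le h_xQ_{22}+h_yQ_{11}.\qquad∎$$

### B.2 Proof of Theorem 4.4

**The exchange phase.** Let $S$ be the set at the end of step 2, and put $Y=M_S$ and $\nu=\nu(S)$. We first show that

$$\varphi(Y)\le1+\theta(R-\nu).\tag{B.1}$$

Write $h_i$ and $b_i$ for the quantities of Lemma 4.3 at $x_i$, and let $a=\operatorname{tr}(Y^{-1}M)$. Note that $h(S)=m$, and that $h_i\le1$ on $S$. The stopping rule has three consequences.

*Addition.* For $j\notin S$, (4.2) gives $b_j\le\theta_+(1+h_j)$.

*Deletion.* For $i\in\operatorname{cyc}(S)$, we have $b_i\ge(\theta-\eta)(1-h_i)$. This follows from (4.2) if $h_i<1$ and is trivial if $h_i=1$. Hence

$$\theta\le b_i+2\theta_+h_i+\eta.\tag{B.2}$$

*Exchange.* Let $j\notin S$ and $i\in S\cap\operatorname{cyc}(S+j)$. Put $\zeta=b_j/(1+2h_j)\le\theta_+$. If $h_i<1$, the left side of (4.3) is at least $-\eta(1+h_j)$, so $b_i\ge(1-2h_i)\zeta-\eta$. This also holds trivially if $h_i=1$. Hence

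$$b_j=(1+2h_j)\zeta\le b_i+2\theta_+(h_i+h_j)+\eta .$$

Apply Lemma 3.1 with $u=b$, $c_i=2\theta_+h_i+\eta$ and $c'_j=2\theta_+h_j$. Then add (B.2) for the $\nu$ elements of $S\setminus I$. This gives

$$\langle z,b\rangle-b(S)+\theta\nu\le2\theta_+(m+a)+n\eta .$$

On the other hand, $\varphi$ is convex, $\varphi(M)=1$, and $\operatorname{tr}[(Y^{-1}M)^2]\ge a^2/m$. Therefore

$$\langle z,b\rangle-b(S)=\langle-\nabla\Phi(Y),M-Y\rangle\ge\varphi(Y)-1+2\theta_+\Bigl(\frac{a^2}m-a\Bigr).$$

Combining the last two displays and using $2a-a^2/m\le m$, we obtain

$$\varphi(Y)-1+\theta\nu\le4m\theta_++n\eta=R\theta,$$

which is (B.1).

**The removal phase.** Let $T$ be the current set, with nullity $q\ge1$. Now define $h_i$ and $b_i$ for the function $\varphi$ at $M_T$. Homogeneity gives $b(T)=\ell\varphi(M_T)$. Proposition 2.2 gives

$$\sum_{i\in\operatorname{cyc}(T)}(1-h_i)\ge d-1+q>0 .$$

So some $i\in\operatorname{cyc}(T)$ has $h_i<1$ and $b_i/(1-h_i)\le\ell\varphi(M_T)/(d-1+q)$. By (4.2), the greedy deletion multiplies $\varphi$ by at most $1+\ell/(d-1+q)$. It also keeps the set spanning. Step 3 therefore ends at a base $B$, after a total factor of at most

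$$\prod_{q=1}^{\nu}\frac{d-1+q+\ell}{d-1+q}=\prod_{j=0}^{\ell-1}\frac{d+\nu+j}{d+j}\triangleq P(\nu).$$

The function $\log P$ is concave, and its derivative at $R$ is $\theta$. Thus $P(\nu)\le P(R)e^{\theta(\nu-R)}$. By (B.1), $\varphi(Y)\le e^{\theta(R-\nu)}$. Multiplying these bounds gives $\varphi(M_B)\le P(R)$, and taking $\ell$-th roots proves the theorem. ∎

## C Tightness of the rounding bounds

*Proof of Theorem 5.1.* Fix a small $\xi>0$. Take $n=Cm$ independent standard Gaussian vectors, and set $z_i=k/n$. For a large constant $C$, with high probability,

$$(1-\xi)kI\preceq M_z\preceq(1+\xi)kI .$$

By monotonicity, it suffices to consider sets of size $p=k+r$. Let $y=1/(\kappa+\rho)<1$, and let $\mu$ be the Marchenko–Pastur law of ratio $y$. Its support is $[(1-\sqrt y)^2,(1+\sqrt y)^2]$, and

$$\int\log x\,d\mu=-1-\frac{1-y}{y}\log(1-y)\le-\frac y2 .$$

Fix a Lipschitz function $g$. For each $S$, consider the statistic $\frac1m\sum_ig\bigl(\sqrt{\lambda_i(M_S)/p}\bigr)$. Its mean tends to $\int g(\sqrt x)\,d\mu$ [5]. It is an $O(1/m)$-Lipschitz function of the Gaussian entries, so it deviates from its mean by a fixed amount with probability $e^{-\Omega(m^2)}$ (see [9]). There are only $2^{Cm}$ sets. Hence the statistic converges in probability, uniformly over $S$.

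First let $g$ be a tent function of half-width $\xi$ centered at $1-\sqrt y$. Its integral is positive, so every $S$ has

$$\lambda_{\min}(M_S)\le p\,(1-\sqrt y+\xi)^2 .$$

This gives the first claim when $\xi$ is small.

Next let $g(s)=2\log\max\{s,1-\sqrt y\}$. Then every $S$ has $\det(M_S)^{1/m}\le p\,e^{-y/2+\xi}$. Maclaurin's inequality and the lower bound on $M_z$ give

$$F_\ell(M_S)\ge\binom m\ell^{1/\ell}\det(M_S)^{-1/m},\qquad F_\ell(M_z)\le\binom m\ell^{1/\ell}\frac1{(1-\xi)k}.$$

With $p=k$ and $\xi$ small, the second claim follows. ∎

## D At and below the threshold

### D.1 Proof of Theorem 5.2, part 1

We are given distinct integers $a_1,\dots,a_p$, a target $s$, and $2\le q<p$. It is NP-hard to decide whether $q$ of the integers sum to $s$. This follows from three-dimensional matching [11] by reading incidence vectors in base $p+1$. We encode the sum in a generalized Vandermonde determinant, as in [12].

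**Construction.** Take $m$ polynomial in $q$ with $m-\ell\ge q$, and split $\mathbb R^m=\mathbb R^q\times\mathbb R\times\mathbb R^{m-q-1}$. For a large integer $L$, put

$$w_i=(1,a_i,\dots,a_i^{q-2},\ a_i^q-sa_i^{q-1}),\qquad x_i=(Lw_i,\ a_i^{q-1},\ 0).$$

The experiments form two groups:

- The first consists of the $x_i$ and the unit vectors of the third block. At most $m-1$ of these may be chosen.
- The second is unconstrained. It consists of the unit vectors of the first block, and $1/L$ times the unit vectors of the other two blocks.

The first group has at least $m$ elements, so the girth is $m$. For a $q$-set $Q$, the determinant of $(w_i)_{i\in Q}$ is a nonzero Vandermonde determinant times $\sum_{i\in Q}a_i-s$.

**Yes instances.** Suppose that $Q$ sums to $s$. Let $c_i=\prod_{l\in Q-i}(a_i-a_l)^{-1}$, so that $|c_i|\le1$. The divided difference $\sum_{i\in Q}c_ia_i^h$ equals $0$ for $h\le q-2$, equals $1$ for $h=q-1$, and equals $s$ for $h=q$. Hence $\sum_{i\in Q}c_ix_i=(0,1,0)$.

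Choose these $x_i$, the unit vectors of the third block, and the whole second group. Cauchy–Schwarz gives $M_S\succeq I/q$, and so $F_\ell(M_S)\le mq$.

**No instances.** For each $q$-set $Q$, there is now a unique $y_Q$ with $w_i^\top y_Q=-a_i^{q-1}$ for all $i\in Q$. By Cramer's rule, we can compute a number $C$ of polynomial bit length, independent of $L$, that bounds every $\|y_Q\|^2+1$. We also take $C$ to bound the trace of $M_{[n]}$ on the last two blocks.

Let $S$ be independent. If $S$ omits a unit vector $u$ of the third block, then $u^\top M_Su\le L^{-2}$. Otherwise, the indices of the $x_i$ in $S$ lie in some $q$-set $Q$. The vector $u=(y_Q/L,1,0)$ then has $\|u\|\ge1$ and $u^\top M_Su\le C/L^2$. In both cases, $\lambda_{\min}(M_S)\le C/L^2$.

By interlacing, the $m-q\ge\ell$ smallest eigenvalues of $M_S$ are at most $C$. Thus $F_\ell(M_S)\ge L^{2/\ell}/C$.

The choice $L=(2^{\lceil n^c\rceil+1}Cmq)^m$ has polynomial bit length. It separates the two cases by a factor larger than $2^{n^c}$, both for $F_\ell$ and for $\lambda_{\min}$. ∎

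### D.2 Proof of Theorem 5.2, part 2

The case $j=0$ is immediate, so let $j\ge1$. Let $S^*$ be optimal with $M_{S^*}\succ0$, and let $J$ maximize $E_j(M_J)>0$ among its $j$-subsets. Define

$$V_J=\{i:\ E_j(M_J+x_ix_i^\top)\le(j+1)E_j(M_J)\}.$$

The Cauchy–Binet formula gives $S^*\subseteq V_J$.

Put $\psi=E_j^{1/j}$. Since $E_j$ is affine along rank-one directions, every $i\in V_J$ satisfies $x_i^\top\nabla\psi(M_J)x_i\le\psi(M_J)$. By concavity and homogeneity, every $S\subseteq V_J$ then satisfies

$$\psi(M_S)\le\langle\nabla\psi(M_J),M_S\rangle\le n\,\psi(M_J)\le n\,\psi(M_{S^*}).$$

Run the determinant algorithm on the matroid restricted to $V_J$. It returns a set $S$ with $\det M_S\ge\det M_{S^*}/\alpha$. By Proposition 2.1,

$$E_\ell(M_S^{-1})=\frac{E_j(M_S)}{\det M_S}\le\alpha n^j\,E_\ell(M_{S^*}^{-1}).$$

Trying all $j$-sets $J$ and keeping the best output completes the proof. ∎
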